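# On Simultaneous Pseudolinear Embedding of Two Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider simultaneous embedding of two $n$-vertex planar graphs when no mapping between their vertices is given. Whether a common set of $n$ points always exists for straight-line drawings has been open since 2002. We show that it always does when lines are replaced by pseudolines: any two $n$-vertex planar graphs can be drawn without crossings on one abstract order type of $n$ points. The outer faces can be prescribed, and in this form the result is false for three graphs. If one of the two graphs is apex-outerplanar, our order type is realizable and both drawings can be made straight. We do not settle the straight-line question for two general planar graphs.

## 1 Introduction

Two graphs are easier to compare when they are drawn on the same points. If the vertices of one graph have no given partners in the other, we are free to choose the correspondence, and one may hope that this freedom always suffices. Duncan, Efrat, Erten, Kobourov and Mitchell [8] proved that it does for a planar graph and an outerplanar graph. Their first open problem, restated by Brass et al. [4], asks about two general planar graphs.

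Whether a straight-line drawing has crossings depends only on the orientations of the triples of points, that is, on the *order type*. The problem therefore has two parts. The combinatorial part is to find a consistent system of orientations that serves both graphs. The geometric part is to realize this system by points. Consistent systems are known as *abstract order types*. They are the systems that arise when edges follow pseudolines instead of lines. This gives two versions of the problem for planar graphs $G_1,\dots,G_k$ with $n$ vertices each.

* **Simultaneous Geometric Embedding Without Mapping:** Find $n$ points on which every $G_i$ has a crossing-free straight-line drawing.
* **Simultaneous Pseudolinear Embedding Without Mapping:** Find a pseudolinear drawing of $K_n$ that contains a crossing-free copy of every $G_i$.

Here a drawing is *pseudolinear* if its edges extend to unbounded simple curves, any two of which meet exactly once and cross there. In both versions, edges of different graphs may cross.

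We solve the second version for all pairs of planar graphs, which settles the combinatorial part of the problem. Any pair without a simultaneous geometric embedding must therefore owe its failure to non-realizable order types. We also solve the first version when one graph is *apex-outerplanar*, meaning that it becomes outerplanar after the deletion of one vertex. The table shows these results in context.

| **Graphs** | **Straight-line** | **Pseudolinear** |
|---|---|---|
| $G_1$ planar, $G_2$ outerplanar | yes [8] | yes [8] |
| $G_1$ planar, $G_2$ apex-outerplanar | yes (Theorem 3) | yes (Theorem 1) |
| $G_1,G_2$ planar | ? | **yes (Theorem 1)** |
| $G_1,G_2,G_3$ planar, outer vertices mapped in advance | no [5] | no (Theorem 2) |

The proof encodes each graph by an ordered forest with ranked vertices and matches the two forests from the roots down. At every step the remaining trees cut the free positions into intervals in two ways. The overlap graph of two such partitions has no cycle, so some two intervals are each other's highest-ranked neighbor. Their roots receive the same point.

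## 2 Previous Work

An outerplanar graph can be drawn with straight edges on any set of the right number of points in general position [13]. This is the basis of the result in [8]. For two general planar graphs, Dujmović [6] obtained a simultaneous geometric embedding when one has $n$ vertices and the other has at most $\sqrt{n/2}$. The survey [7] lists the case of equal sizes as open. With extra points, Gordon [12] recently showed that $n^{1+o(1)}$ points suffice for all $n$-vertex planar graphs at once.

Angelini, Evans, Frati and Gudmundsson [1] studied a relaxation in which edges are arbitrary curves, but an edge shared by both graphs must be drawn as the same curve. They handled planar graphs on $n$ and $n/2$ vertices, and also a planar graph together with a planar partial 3-tree of the same size. The pseudolinear model is considerably more restrictive than theirs. In it, any two edges meet at most once, and all edges extend to one arrangement.

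Much of the work on the problem has aimed at a negative answer. A *conflict collection* is a family of planar graphs of equal order with no simultaneous geometric embedding. Cardinal, Hoffmann and Kusters [5] found one of size 7393. Scheucher, Schrezenmaier and Steiner [14] reduced the size to 49 by a computer search through all abstract order types on 11 points. Steiner [16] reduced it to 30 by counting realizable order types. He also gave an explicit collection based on the numbers of points in triangles. The search in [14] and the explicit construction in [16] are valid for pseudolines as well. By Theorem 1, no argument with this property can produce a collection of size two.

We use the canonical ordering of de Fraysseix, Pach and Pollack [10]. The forest we extract from it is essentially one of Schnyder's three trees [15]. Bannister, Cheng, Devanny and Eppstein [3] drew planar graphs on exponentially stretched point sets. Our Lemma 5 adapts their crossing argument from a total order of heights to a partial order, and Lemma 6 is a variant of their stretching. Representations of forests by nested intervals also appear in [12]. The main new step is Lemma 3.

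## 3 Simultaneous Pseudolinear Embedding

We first recall how pseudolinear drawings are described by signs. Write $[n]=\{1,\dots,n\}$.

**Definition 1.** A drawing of $K_n$ is *monotone* if

* its vertices $1,\dots,n$ have increasing $x$-coordinates,
* its edges are $x$-monotone curves with no vertex in their interiors, and
* any two edges share at most one point, which is a common endpoint or a proper crossing.

Its *sign function* is defined for $i<j<k$ by $\sigma(i,j,k)=+$ if $j$ lies below the edge $ik$, and $\sigma(i,j,k)=-$ otherwise.

**Lemma 1** (Balko, Fulek and Kynčl [2]; see also [9])**.** *A function $\sigma$ from the increasing triples of $[n]$ to $\{+,-\}$ is the sign function of a monotone pseudolinear drawing of $K_n$ if and only if, for all $i<j<k<l$, the sequence*
$$\sigma(i,j,k),\ \ \sigma(i,j,l),\ \ \sigma(i,k,l),\ \ \sigma(j,k,l)$$
*changes sign at most once.*

### 3.1 Two General Planar Graphs

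The following is our main result.

**Theorem 1.** *Any two planar graphs $G_1,G_2$ with $n$ vertices each have a simultaneous pseudolinear embedding without mapping. Its sign function can be computed in polynomial time.*

*Moreover, suppose that both graphs are maximal planar and that a face $a_tb_tc_t$ of $G_t$ is chosen for $t=1,2$. Then these faces can be made the outer faces, with $a_1$ on the same point as $a_2$, $b_1$ on the same point as $b_2$, and $c_1$ on the same point as $c_2$.*

The case $n\le 2$ is trivial. Since edges can be added before drawing and removed afterwards, we assume that $n\ge3$ and that both graphs are maximal planar.

#### From Graphs to Forests

In an *ordered forest*, the trees are ordered from left to right, and so are the children of every vertex. A vertex $u$ is *left of* a vertex $v$ if neither is an ancestor of the other and $u$ precedes $v$ in preorder.

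**Definition 2.** A *ranked forest* is an ordered forest on a set $V$ of $n$ vertices, together with a bijection $h:V\to[n]$ such that every parent has a higher rank $h$ than its children. A *placement* of the forest is a bijection $\varphi:V\to[n]$ such that $\varphi(u)<\varphi(v)$ whenever $u$ is left of $v$. We call $\varphi(v)$ the *position* of $v$.

A placement does not restrict the position of a vertex relative to its descendants. This is the freedom that we will use to match two graphs.

**Lemma 2.** *Let $G$ be a maximal planar graph with a face $abc$. There is a ranked forest $F$ on $V(G)$ whose trees are, from left to right, the single vertex $b$, a tree with root $a$, and the single vertex $c$. It has $h(b)=1$, $h(c)=2$ and $h(a)=n$. For every edge $zw$ of $G$ with $h(z)>h(w)$, the following hold.*

*(a) No proper ancestor of $w$ has rank less than $h(z)$.*

*(b) In every placement of $F$, a vertex $y$ with $h(y)<h(z)$ that is placed strictly between $z$ and $w$ is a proper descendant of $z$ or of $w$.*

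*Proof.* Embed $G$ with outer face $abc$ and take a canonical ordering $v_1=b,\ v_2=c,\ v_3,\dots,v_n=a$ [10]. Such an ordering comes with paths $P_2,\dots,P_n$ from $b$ to $c$, where $P_2=(b,c)$ and $P_n=(b,a,c)$, that satisfy the following for $k\ge3$. If $P_{k-1}=(w_1,\dots,w_m)$, then the neighbors of $v_k$ among $v_1,\dots,v_{k-1}$ are $w_p,\dots,w_q$ for some $p<q$, and
$$P_k=(w_1,\dots,w_p,v_k,w_q,\dots,w_m).$$

Put $h(v_k)=k$, and make $w_{p+1},\dots,w_{q-1}$ the children of $v_k$, in this order. Let $F^k$ be the forest built on $v_1,\dots,v_k$, and let $F=F^n$. The roots of $F^k$, from left to right, are the vertices of $P_k$. Later steps only add ancestors above these trees and never change their order. Hence, if $u$ lies in an earlier tree of $F^k$ than $v$, then $u$ is left of $v$ in $F$.

Both claims are vacuous for the edge $v_2v_1$. So let $z=v_k$ with $k\ge3$, and let $w=w_j$ with $p\le j\le q$. Since $w$ is a root of $F^{k-1}$, claim (a) holds.

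For (b), the vertex $y$ belongs to $F^{k-1}$, say to the tree with root $w_i$. If $p<i<q$, then $y$ is a proper descendant of $z$. If $i=j$, then $y$ is a proper descendant of $w$. Two cases remain.

* If $i\le p$ and $i<j$, then $y$ is left of both $z$ and $w$.
* If $i\ge q$ and $i>j$, then both $z$ and $w$ are left of $y$.

In neither case can $y$ be placed between $z$ and $w$. ∎

#### Matching Two Forests

We now place two forests on the same positions. We also construct a partial order $\succ$ on the positions, which will record which points tower over which others. It must contain both ancestor relations and be contained in both rank orders.

**Lemma 3.** *Let $(F_1,h_1)$ and $(F_2,h_2)$ be ranked forests with $n$ vertices each. There are placements $\varphi_1,\varphi_2$ of the two forests and a strict partial order $\succ$ on $[n]$ with the following properties, for $t=1,2$.*

*(i) If $u$ is a proper ancestor of $v$ in $F_t$, then $\varphi_t(u)\succ\varphi_t(v)$.*

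*(ii) If $\varphi_t(u)\succ\varphi_t(v)$, then $h_t(u)>h_t(v)$.*

*(iii) If $i\succ k$ and $j$ is strictly between $i$ and $k$, then $i\succ j$ or $j\succ k$. Here $i$ may be smaller or larger than $k$.*

*Proof.* We proceed in $n$ rounds. Each round deletes one root from each forest and assigns the two roots the same position. Let $Q\subseteq[n]$ be the set of positions still free, so that both current forests have $|Q|$ vertices.

Suppose that the current trees of $F_t$ have sizes $n_1,n_2,\dots$ from left to right. Cut $Q$ into its first $n_1$ elements, its next $n_2$ elements, and so on. We call these sets the *$t$-blocks*. Each block belongs to one tree, and the *rank* of the block is the rank of that tree's root.

*Choosing two roots.* Form a bipartite graph by joining a 1-block to a 2-block whenever they intersect. This graph has no isolated nodes.

It also has no cycle. To see this, list the nonempty intersections from left to right. Blocks are intervals of $Q$, so every intersection in the list involves a block that has not appeared earlier. Adding the edges in this order therefore never closes a cycle.

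Let every block point to its neighbor of highest rank. Following the pointers eventually leads to a directed cycle. Since the graph is a forest, this cycle has length two. Thus there are an intersecting 1-block $B_1$ and 2-block $B_2$ such that

> $(\ast)$ $B_1$ has the highest rank among the 1-blocks meeting $B_2$, and $B_2$ has the highest rank among the 2-blocks meeting $B_1$.

Choose any $p\in B_1\cap B_2$, and assign position $p$ to the roots of the two corresponding trees. Record an arc $p\to q$ for every $q\in(B_1\cup B_2)\setminus\{p\}$. Then delete the two roots from the forests and delete $p$ from $Q$. The subtrees of a deleted root take its place in the left-to-right order.

After the round, the subtrees of the root deleted from $F_t$ divide $B_t\setminus\{p\}$ among themselves, and all other $t$-blocks are unchanged. This gives two facts.

1. Every $t$-block of a later round is contained in a $t$-block of each earlier round.
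2. Every vertex eventually receives a position in the current block of its current tree.

*The maps are placements.* Let $u$ be left of $v$ in $F_t$. Consider the round in which the first of the two is deleted. That vertex is a root and is not an ancestor of the other. So $u$ and $v$ lie in different current trees, with the tree of $u$ first. By fact 2, $\varphi_t(u)<\varphi_t(v)$.

Let $\succ$ be the transitive closure of the recorded arcs.

*Property (i).* When $u$ is deleted, all its proper descendants are still in its tree. By fact 2 their positions lie in $B_t\setminus\{p\}$, so the required arcs are recorded.

*Property (ii).* By symmetry let $t=1$. Consider an arc $p\to q$, and let $B$ be the 1-block containing $q$ in the round that records it. Either $B=B_1$ or $q\in B_2$. In both cases $B$ meets $B_2$, so by $(\ast)$ its rank is at most that of $B_1$.

The vertex of $F_1$ eventually placed at $q$ belongs to the tree of $B$, and it is not the vertex placed at $p$. Its rank is therefore smaller than that of the vertex placed at $p$. Hence $h_1$ decreases along every arc. This proves (ii), and it shows that $\succ$ is a strict partial order.

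*Property (iii).* First consider a single arc $i\to k$, with $j$ strictly between $i$ and $k$. In the round that records this arc, $i$ and $k$ lie together in $B_t$ for some $t$.

* If $j$ is still free in that round, then $j\in B_t$, and the arc $i\to j$ is recorded.
* Otherwise $j$ was used in an earlier round. By fact 1, $i$ and $k$ lay in a common $t$-block in that earlier round. This block contained $j$, so it was the chosen $t$-block, and the arc $j\to k$ was recorded.

Now let $i=q_0\to q_1\to\dots\to q_r=k$. If $j$ is one of the $q_s$, then $i\succ j$. If not, then $j$ lies strictly between $q_s$ and $q_{s+1}$ for some $s$. By the single-arc case, $q_s\to j$ or $j\to q_{s+1}$. Thus $i\succ j$ or $j\succ k$. ∎

#### The Order Type

Given the order $\succ$, define for $i<j<k$
$$\sigma_\succ(i,j,k)=\begin{cases}+&\text{if } i\succ j\text{ or }k\succ j,\\[2pt] -&\text{otherwise.}\end{cases}$$
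In words, a point lies below an edge that spans it exactly when one of the ends of the edge towers over it.

**Lemma 4.** *If $\succ$ is a strict partial order on $[n]$ with property (iii), then $\sigma_\succ$ is the sign function of a monotone pseudolinear drawing of $K_n$.*

*Proof.* Fix $i<j<k<l$, and let $s_1,s_2,s_3,s_4$ be the four signs in Lemma 1. By definition,
$$\begin{aligned}
s_1=+&\iff i\succ j\ \text{ or }\ k\succ j, &\qquad s_2=+&\iff i\succ j\ \text{ or }\ l\succ j,\\
s_3=+&\iff i\succ k\ \text{ or }\ l\succ k, & s_4=+&\iff j\succ k\ \text{ or }\ l\succ k.
\end{aligned}$$
We claim that $s_1\ne s_2$ implies $s_2=s_3=s_4$.

Suppose $s_1=+$ and $s_2=-$. Then $k\succ j$, while $i\not\succ j$ and $l\not\succ j$. Transitivity excludes $i\succ k$ and $l\succ k$, and antisymmetry excludes $j\succ k$. So $s_3=s_4=-$.

Suppose $s_1=-$ and $s_2=+$. Then $l\succ j$ and $k\not\succ j$. Since $k$ lies between $l$ and $j$, property (iii) gives $l\succ k$. So $s_3=s_4=+$.

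This proves the claim. The hypotheses are unchanged when left and right are exchanged, so $s_3\ne s_4$ likewise implies $s_1=s_2=s_3$. In the remaining case, $s_1=s_2$ and $s_3=s_4$. In every case there is at most one sign change, and Lemma 1 applies. ∎

#### Simultaneous Embedding

Apply Lemma 2 to $G_1$ and $G_2$, and then apply Lemma 3 to the two resulting forests.

**Lemma 5.** *In any monotone drawing of $K_n$ with sign function $\sigma_\succ$, the copy of $G_t$ given by $\varphi_t$ has no crossing, for $t=1,2$.*

*Proof.* Fix $t$, write $h=h_t$, and identify the vertices of $G_t$ with their positions. Edges with a common endpoint do not cross in a monotone drawing. So let $e$ and $f$ be edges of $G_t$ with four distinct endpoints. Name them so that $e=zw$ and $z$ has the highest rank of the four.

We may assume that the $x$-ranges of $e$ and $f$ overlap. Each end of the overlap comes from an endpoint $y$ of one edge that lies strictly between the endpoints of the other. We show that $e$ is above $f$ at both ends.

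Suppose $y$ is an endpoint of $f$. Then $h(y)<h(z)$. By Lemma 2(b), $y$ is a proper descendant of $z$ or $w$. By (i), $z\succ y$ or $w\succ y$, so $y$ lies below $e$.

Suppose $y$ is an endpoint of $e$, and assume for a contradiction that $y$ lies below $f$. Then $u\succ y$ for some endpoint $u$ of $f$, and (ii) gives $h(y)<h(u)$. In particular $y\ne z$, so $y=w$. Lemma 2(b), applied to $f$, now shows that $w$ is a proper descendant of an endpoint of $f$. That endpoint has rank less than $h(z)$, which contradicts Lemma 2(a) for the edge $zw$. So $y$ lies above $f$.

The two edges have the same vertical order at both ends of the overlap, so they cross an even number of times. Since they meet at most once, they do not cross. ∎

*Proof of Theorem 1.* Lemma 4 supplies a pseudolinear drawing of $K_n$, and Lemma 5 shows that it contains crossing-free copies of both graphs. Computing the canonical orderings, the $n$ rounds, the transitive closure and the signs takes polynomial time.

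It remains to check the outer faces. Both forests start with the blocks $\{1\}$, $\{2,\dots,n-1\}$ and $\{n\}$. Each of these meets only its own copy in the other forest, and it stays unchanged until it is chosen. So $b_1,b_2$ receive position $1$, $c_1,c_2$ receive position $n$, and $a_1,a_2$ receive a common position.

By (ii), neither $b_t$ nor $c_t$ towers over any of the other $n-2$ vertices. These vertices therefore lie above the edge $b_tc_t$. By (i), $a_t$ towers over every vertex other than $a_t,b_t,c_t$. Each such vertex therefore lies below whichever of $a_tb_t$ and $a_tc_t$ spans it. Hence $a_tb_tc_t$ bounds the outer face. ∎

The theorem can also be stated within one fixed geometry. A *topological plane* is the real projective plane together with a continuous system of pseudolines, called its lines, exactly one of which passes through any two points. Goodman, Pollack, Wenger and Zamfirescu [11] constructed a topological plane that contains a homeomorphic copy of every finite pseudoline arrangement. Applying this to the arrangement from Theorem 1 gives the following.

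**Corollary 1.** *There is a single topological plane in which, for every $n$, any two $n$-vertex planar graphs have crossing-free drawings on a common set of $n$ points, with every edge a segment of a line of that plane.*

### 3.2 Three Planar Graphs

Theorem 1, with its prescribed outer faces, does not extend to three graphs. The straight-line version of this observation is in [5].

**Theorem 2.** *There are three maximal planar graphs on five vertices, each with a face $abc$, that have no simultaneous pseudolinear embedding in which the vertices $a$, $b$, $c$ of the three graphs coincide and bound the outer face.*

*Proof.* Start with $K_4$ on $a,b,c,u$. Obtain the three graphs by inserting a vertex $v$ of degree three into the face $ubc$, $uca$ or $uab$, respectively. Suppose that a simultaneous embedding exists. Let $L$ be the pseudoline through its two inner points.

In the drawing of the first graph, $v$ lies inside the triangle $ubc$. The pseudoline $L$ meets the sides $ub$ and $uc$ only at $u$, so it also crosses the side $bc$. Thus $L$ separates $b$ from $c$. The other two graphs show that $L$ separates $c$ from $a$ and $a$ from $b$. This is impossible, since $L$ has only two sides. ∎

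## 4 Simultaneous Geometric Embedding

### 4.1 A General Planar Graph and an Apex-Outerplanar Graph

The next theorem extends the existence result of [8]. An apex-outerplanar graph cannot in general be drawn on an arbitrary point set, as $K_4$ already shows. The points must therefore be adapted to both graphs.

**Theorem 3.** *Let $G_1$ be a planar graph and $G_2$ an apex-outerplanar graph, each with $n$ vertices. There is a set of $n$ points in general position on which $G_1$, $G_2$ and every $n$-vertex outerplanar graph have crossing-free straight-line drawings.*

#### Realizing the Order Type

We begin with a sufficient condition for $\sigma_\succ$ to come from actual points.

**Lemma 6.** *Suppose there are real intervals $[\ell_i,r_i]$, for $i\in[n]$, with all endpoints distinct, such that*

* *their midpoints strictly increase with $i$, and*
* *$i\succ j$ if and only if $[\ell_i,r_i]$ properly contains $[\ell_j,r_j]$.*

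*Then for all sufficiently large $q$, the points*
$$(X_i,Y_i)=\bigl(q^{\ell_i+r_i},\ q^{r_i}\bigr)$$
*are in general position, and the straight-line drawing of $K_n$ on them has sign function $\sigma_\succ$.*

*Proof.* Let $i<j<k$. As $q\to\infty$, we have $X_i=o(X_j)$ and $X_j=o(X_k)$. The height at $X_j$ of the segment from point $i$ to point $k$, divided by $Y_j$, is
$$\frac{X_k-X_j}{X_k-X_i}\cdot\frac{Y_i}{Y_j}+\frac{X_j-X_i}{X_k-X_i}\cdot\frac{Y_k}{Y_j}
=(1+o(1))\left(q^{\,r_i-r_j}+q^{\,\ell_j-\ell_k}\right).$$
This tends to infinity if $r_i>r_j$ or $\ell_k<\ell_j$, and to zero otherwise.

Since $\ell_i+r_i<\ell_j+r_j$, the inequality $r_i>r_j$ forces $\ell_i<\ell_j$. It is therefore equivalent to $i\succ j$. In the same way, $\ell_k<\ell_j$ is equivalent to $k\succ j$.

So for large $q$, point $j$ is strictly below the segment when $\sigma_\succ(i,j,k)=+$ and strictly above it otherwise. There are finitely many triples, so one value of $q$ serves them all. ∎

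**Lemma 7.** *If $\succ$ is the proper-ancestor relation of an ordered forest, transferred to $[n]$ by a placement, then intervals as in Lemma 6 exist.*

*Proof.* We use induction on $n$. The empty forest needs no intervals.

If the forest has several trees, each tree occupies consecutive positions. Construct the intervals for each tree separately. Then translate the families so that they are disjoint and appear in the correct order.

If the forest is a single tree, first construct the intervals for the forest obtained by deleting the root. Choose the midpoint for the root at the required place among the existing midpoints. Choose its radius so large that all other intervals lie in the interior of the new one. ∎

#### Simultaneous Embedding

*Proof of Theorem 3.* The case $n\le3$ is trivial, so let $n\ge4$. Let $a$ be a vertex such that $G_2-a$ is outerplanar. Extend $G_2-a$ to a maximal outerplanar graph, and join $a$ to all other vertices. The result is maximal planar. Extend $G_1$ to a maximal planar graph as well.

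Apply Lemma 2 to both graphs. For $G_2$, use a face containing $a$, with $a$ as the last vertex of the canonical ordering. Since $a$ is adjacent to every other vertex, all other vertices lie on the path $P_{n-1}$. Hence $a$ is the only vertex of $F_2$ that has children.

Now run the procedure of Lemma 3. In the round that deletes $a$, we have $B_1=B_2=\{2,\dots,n-1\}$. In every other round, $B_2$ is a single position, and this position lies in $B_1$. So $B_1\cup B_2=B_1$ in every round.

The recorded arcs therefore lead exactly from each vertex of $F_1$ to its proper descendants, and $\succ$ is the proper-ancestor relation of $F_1$. By Lemmas 7 and 6, there are $n$ points in general position whose straight-line drawing of $K_n$ has sign function $\sigma_\succ$. This drawing is monotone, so Lemma 5 shows that neither $G_1$ nor $G_2$ has a crossing. Finally, every $n$-vertex outerplanar graph can be drawn on any $n$ points in general position [13]. ∎

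## 5 Open Problems

Several questions are left unresolved.

* Do any two $n$-vertex planar graphs have a simultaneous *geometric* embedding without mapping? For fixed $\succ$, the hypothesis of Lemma 6 amounts to a system of strict linear inequalities. We do not know how to make this system feasible for every pair of graphs. Doing so may require more general correspondences than those produced by Lemma 3.
* Does Theorem 3 hold when $G_2$ is any planar graph of treewidth at most three?
* Can the points in Theorem 3 be chosen from a grid of polynomial size? Our construction gives no such bound.
* Do any three $n$-vertex planar graphs have a simultaneous pseudolinear embedding when the outer faces may be chosen freely?

## References

1. P. Angelini, W. Evans, F. Frati, and J. Gudmundsson. SEFE with no mapping via large induced outerplane graphs in plane graphs. arXiv:1309.4713, 2013.
2. M. Balko, R. Fulek, and J. Kynčl. Crossing numbers and combinatorial characterization of monotone drawings of $K_n$. *Discrete & Computational Geometry*, 53:107–143, 2015.
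3. M. J. Bannister, Z. Cheng, W. E. Devanny, and D. Eppstein. Superpatterns and universal point sets. *Journal of Graph Algorithms and Applications*, 18:177–209, 2014.
4. P. Brass, E. Cenek, C. A. Duncan, A. Efrat, C. Erten, D. P. Ismailescu, S. G. Kobourov, A. Lubiw, and J. S. B. Mitchell. On simultaneous planar graph embeddings. *Computational Geometry*, 36:117–130, 2007.
5. J. Cardinal, M. Hoffmann, and V. Kusters. On universal point sets for planar graphs. *Journal of Graph Algorithms and Applications*, 19:529–547, 2015.
6. V. Dujmović. The utility of untangling. arXiv:1506.04092, 2015.
7. V. Dujmović and P. Morin. Free sets in planar graphs: history and applications. arXiv:2403.17090, 2024.
8. C. A. Duncan, A. Efrat, C. Erten, S. G. Kobourov, and J. S. B. Mitchell. On simultaneous graph embedding. arXiv:cs/0206018, 2002.
9. S. Felsner and H. Weil. Sweeps, arrangements and signotopes. *Discrete Applied Mathematics*, 109:67–94, 2001.
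10. H. de Fraysseix, J. Pach, and R. Pollack. How to draw a planar graph on a grid. *Combinatorica*, 10:41–51, 1990.
11. J. E. Goodman, R. Pollack, R. Wenger, and T. Zamfirescu. Arrangements and topological planes. *American Mathematical Monthly*, 101:866–878, 1994.
12. T. Gordon. Almost linear universal point sets for planar graphs. arXiv:2609.10916, 2026.
13. P. Gritzmann, B. Mohar, J. Pach, and R. Pollack. Embedding a planar triangulation with vertices at specified points. *American Mathematical Monthly*, 98:165–166, 1991.
14. M. Scheucher, H. Schrezenmaier, and R. Steiner. A note on universal point sets for planar graphs. arXiv:1811.06482, 2018.
15. W. Schnyder. Embedding planar graphs on the grid. In *Proceedings of the First ACM-SIAM Symposium on Discrete Algorithms*, pages 138–148, 1990.
16. R. Steiner. A logarithmic bound for simultaneous embeddings of planar graphs. arXiv:2305.19186, 2023.
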